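\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\KSD}{\operatorname{KSD}}
\newcommand{\dif}{\,\mathrm d}
\allowdisplaybreaks

\title{Stein Variational Gradient Descent with Momentum:\\ Acceleration and Consistency for Any Number of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard guarantee for Stein Variational Gradient Descent (SVGD) with $N$ particles, averaged over a time $T$, is a kernel Stein discrepancy (KSD) of order $T^{-1/2}+N^{-1/2}$. We show that momentum improves the first term and removes the floor imposed by the second. The momentum is a vector field that accumulates the SVGD direction without friction. It starts from a Gaussian process of size $N^{-1/2}$, and the dynamics is deterministic afterwards. For smooth targets with exponential tails, and with no convexity or mixing assumption, the mean-field rate becomes $1/T$, whereas $T^{-1/2}$ is sharp for SVGD. For every fixed $N$, including $N=1$, the time-averaged empirical measure converges almost surely to the target. A single particle attains a KSD of order $\sqrt{d/T}$ in dimension $d$, up to a logarithm. In fixed dimension the error is $1/T$ up to logarithms, in KSD for analytic kernels and for every smooth observable for Mat\'ern kernels. Explicit Runge--Kutta discretizations produce equally weighted samples with error $n^{-1+\eta}$ from $n$ gradient evaluations, for any $\eta>0$. For the inverse multiquadric KSD we prove that no equally weighted sample has a better exponent.
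\end{abstract}

\section{Introduction}

Many computations in Bayesian inference reduce to integrating against a density
\[
\pi(x)\propto e^{-V(x)},\qquad x\in\R^d,
\]
using only evaluations of $\nabla V$. Stein Variational Gradient Descent \citep{LW16} moves $N$ particles deterministically along a kernelized descent direction for the Kullback--Leibler divergence. One hopes that the repulsion between particles gives a better approximation than Markov chain Monte Carlo at the same cost.

In the mean-field limit, the entropy dissipation identity of \citet{Liu17} bounds the kernel Stein discrepancy of the time-averaged law by $O(T^{-1/2})$; see also \citet{LLN19} and \citet{Korba20}. The first finite-particle rate for general targets is due to \citet{SM23}. By following the entropy of the joint law of the particles, \citet{BBG25} improved it to
\begin{equation}\label{eq:bbg}
\E\KSD^2(\bar\mu_T)\le \frac{H_0}{T}+\frac{C d}{N}.
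\end{equation}
Here $\bar\mu_T$ is the time-averaged empirical measure and $H_0$ is the initial relative entropy per particle. In discrete time, \citet{LGLN26} reach a KSD of order $N^{-1/2}$ in $N^2$ iterations. In terms of the total number $n$ of gradient evaluations this is $n^{-1/6}$, far from the Monte Carlo rate $n^{-1/2}$.

Sharper results are known in special situations. \citet{LGBP23} analyze bilinear kernels on Gaussian families, and \citet{CCCF26} obtain last-iterate mean-field rates for Riesz kernels on the torus, which are local except in the Coulomb case. Among the questions raised by \citet{LGBP23} are whether the dynamics can be accelerated, and how to understand particle degeneracy in high dimension. Accelerated versions of SVGD have been proposed by \citet{Liu19}, \citet{WL22} and \citet{SL25}. The analysis of \citet{SL25} concerns bilinear kernels and Gaussian targets, and we know of no accelerated rate for a nonparametric kernel and a general target.

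We study the following form of momentum. Let $\varphi_\mu$ be the SVGD vector field of a measure $\mu$, and let $\mu_t$ be the empirical measure of the particles. SVGD is the system $\dot x_i=\varphi_{\mu_t}(x_i)$. We replace it by
\begin{equation}\label{eq:flow}
\dot x_i(t)=u_t(x_i(t)),\qquad \dot u_t=\varphi_{\mu_t},
\end{equation}
where $u_0$ is a Gaussian field whose covariance is the kernel divided by $N$. The results are summarized in Table~\ref{tab} and fall into three groups.

\begin{itemize}[leftmargin=0.2in]
\item \textbf{\textit{Mean-field results}:} The bound $H_0/T$ on the squared KSD becomes $2H_0/T^2$. For SVGD the bound $H_0/T$ is sharp up to a factor $4/3$, even for a Gaussian target (Theorem~\ref{thm:mf}).
\item \textbf{\textit{Finite-particle results}:} For every $N$, the flow \eqref{eq:flow} preserves the product of $\pi^{\otimes N}$ and the law of $u_0$ (Theorem~\ref{thm:inv}). Its time averages converge to $\pi$ with $N$ fixed (Theorem~\ref{thm:erg}). They satisfy an analogue of \eqref{eq:bbg} in which both terms vanish as $T\to\infty$ (Theorem~\ref{thm:dim}). In fixed dimension the rate is $1/T$ up to logarithms, also for observables such as means and covariances (Theorem~\ref{thm:fast}).
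\item \textbf{\textit{Discrete-time algorithms}:} Every explicit Runge--Kutta method of order $p$ with nonnegative weights attains the error $n^{-p/(p+1)}$ up to logarithms, with no accept--reject step (Theorem~\ref{thm:rk}). The midpoint rule already beats the Monte Carlo rate. For equal weights, the limiting exponent $1$ is optimal (Theorem~\ref{thm:lower}).
\end{itemize}

\begin{table}[t]
\centering
\caption{Upper bounds on the KSD of the time-averaged measure, up to logarithms. The second row takes $H_0=O(d)$. The last two rows are for fixed $d$ and an analytic kernel. The SVGD bounds are those cited in the text.}\label{tab}
\begin{tabular}{lll}
\toprule
& SVGD & Momentum SVGD\\
\midrule
Mean field & $T^{-1/2}$ & $T^{-1}$\quad[\ref{thm:mf}]\\
$N$ particles & $\sqrt{d/T}+\sqrt{d/N}$ & $\sqrt d/T+\sqrt{d/T}\,N^{-1/4}$\quad[\ref{thm:dim}]\\
$N$ fixed, $T\to\infty$ & inconsistent in general & $T^{-1}$\quad[\ref{thm:fast}]\\
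$n$ gradient evaluations & $n^{-1/6}$ & $n^{-1+\eta}$\quad[\ref{thm:rk}]\\
\bottomrule
\end{tabular}
\end{table}

The proofs combine two earlier ideas. The first is the telescoping identity behind herding \citep{Wel09,CWS10}, which here reads $u_T-u_0=T\varphi_{\bar\mu_T}$. The second is a product invariant measure with a Gaussian factor. Such measures are familiar from deterministic thermostats \citep{Hoo85,KBB90} and from self-repelling diffusions \citep{TTV12,BCG15,BG17}. Together they express the error as a difference of two Gaussian fields divided by $T$. Our estimates use only the marginal law of each field, so no decay of correlations is needed. As in \citet{BBG25}, we handle the initial condition through the entropy of the joint law.

\section{Preliminaries}

We write $\nu(f)=\int f\dif\nu$, and $B_R$ is the closed Euclidean ball of radius $R$ about the origin. The following is assumed throughout.

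\begin{assumption}\label{ass}
The potential is $C^2$, with $\|\nabla^2V\|_{\rm op}\le\beta$, and $\pi(e^{|x|/\varrho})\le e$ for some $\varrho>0$. The kernel is $K(x,y)=\int e^{i\omega\cdot(x-y)}\dif\Lambda(\omega)$, where $\Lambda$ is a symmetric probability measure with
\[
b:=\sup_{|\theta|=1}\Big(\int(\theta\cdot\omega)^4\dif\Lambda\Big)^{1/4}\in(0,\infty).
\]
\end{assumption}

Call a function or vector field \emph{tame} if it is smooth and its derivatives of all orders, including order zero, grow at most polynomially. The fast rates use one of two further conditions.
\begin{itemize}
\item[(A)] $\int e^{a|\omega|}\dif\Lambda<\infty$ for some $a>0$.
\item[(M)] For some $c,s>0$, the measure $\Lambda$ has a density at least $c(1+|\omega|^2)^{-s}$. The potential is tame, and $x\cdot\nabla V(x)\ge c|x|$ for all large $|x|$.
\end{itemize}
Condition (A) holds for Gaussian kernels and for the inverse multiquadric (IMQ) kernels $(1+|x-y|^2)^{-\alpha}$, $\alpha>0$. The kernel condition in (M) holds for Mat\'ern kernels. The conditions on $V$ hold for logistic regression with a Gaussian prior, and for finite Gaussian mixtures with a common covariance.

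\paragraph{The Stein Operator and the KSD.}
Let $\cH$ be the Hilbert space of vector fields whose components lie in the reproducing kernel Hilbert space of $K$, with norm $\|\cdot\|$. Put
\[
\cA g=\nabla\cdot g-\nabla V\cdot g,\qquad \xi_x=\nabla_xK(x,\cdot)-K(x,\cdot)\nabla V(x)\in\cH ,
\]
so that $\langle \xi_x,g\rangle=\cA g(x)$ for $g\in\cH$. For a probability measure $\nu$ with a first moment, define
\[
\varphi_\nu=\int\xi_x\dif\nu(x),\qquad \KSD(\nu)=\|\varphi_\nu\|=\sup_{\|g\|\le1}\nu(\cA g).
\]
These are the SVGD direction and the kernel Stein discrepancy \citep[see][]{GM17}.

If $\Lambda$ has a moment of order $2r$, then $x\mapsto K(x,\cdot)$ is a $C^r$ Hilbert-valued map with bounded derivatives, and $\cH$ embeds in $C^r_b$. In particular, $x\mapsto\xi_x$ is $C^1$ under Assumption~\ref{ass}, and both this map and its derivative grow at most linearly.

\paragraph{The Gaussian Field.}
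Let $(e_j)$ be an orthonormal basis of $\cH$ and let $Z_j$ be independent standard normal variables. The components of $\zeta=\sum_jZ_je_j$ are independent centered Gaussian processes with covariance $K$. If $\Lambda$ has a moment of order $2r+2$, then $\zeta$ has $C^r$ paths and the series converges almost surely in $C^r_{\rm loc}$ (\citealp[Chapter 1]{AT07}; \citealp[Section 3.5]{Bog98}). Let $\gamma_N$ be the law of $\zeta/\sqrt N$ on $C^1_{\rm loc}(\R^d;\R^d)$. Its Cameron--Martin norm is $\sqrt N\|\cdot\|$.

\begin{definition}[Momentum SVGD]
Draw $x_1(0),\dots,x_N(0)$ independently from a density $\rho_0$, and independently draw $u_0\sim\gamma_N$. Momentum SVGD is the solution of \eqref{eq:flow} with $\mu_t=\frac1N\sum_i\delta_{x_i(t)}$. We write
\[
\bar\mu_T=\frac1T\int_0^T\mu_t\dif t,\qquad H_0=\KL(\rho_0\,\|\,\pi),\qquad \Pi=\pi^{\otimes N}\otimes\gamma_N.
\]
\end{definition}

When $\cH$ is infinite-dimensional, the field $u_t$ almost surely does not belong to $\cH$. Its increments do, and
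\begin{equation}\label{eq:tele}
u_T-u_0=T\varphi_{\bar\mu_T}.
\end{equation}
If one adds a friction term $-\alpha u_t$ to the second equation of \eqref{eq:flow}, then SVGD is formally the limit $\alpha\to\infty$ after a change of time. We work at zero friction.

\section{Dynamics of Momentum SVGD}

\subsection{Mean-Field Analysis}\label{sec:mf}

In the mean-field versions of the two algorithms, $\rho_t$ is the image of $\rho_0$ under the flow of a velocity field that depends continuously on time in $\cH$. For SVGD the velocity is $\varphi_{\rho_t}$. For momentum SVGD it is $u_t=\int_0^t\varphi_{\rho_s}\dif s$. Let $\bar\rho_T=\frac1T\int_0^T\rho_t\dif t$.

\begin{theorem}[Acceleration]\label{thm:mf}
\begin{enumerate}[label=(\roman*)]
\item If $H_0<\infty$, every solution of mean-field momentum SVGD satisfies
\[
\KL(\rho_t\,\|\,\pi)+\tfrac12\|u_t\|^2=H_0,\qquad \KSD^2(\bar\rho_T)\le\frac{2H_0}{T^2}.
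\]
\item Let $\pi=\mathcal N(0,I_d)$ and let $K$ be a Gaussian or IMQ kernel. For arbitrarily large $T$ there is a smooth positive density $\rho_0$ with $0<H_0\le1$ for which mean-field SVGD satisfies
\[
\KSD^2(\bar\rho_T)\ge \frac{3H_0}{4T}.
\]
\end{enumerate}
\end{theorem}

\subsection{Finite-Particle Systems}\label{sec:fp}

An empirical measure has infinite relative entropy, so the conservation law above has no direct particle analogue. The random initial momentum supplies a substitute.

\begin{theorem}[Invariance]\label{thm:inv}
For every $N\ge1$, every initial configuration and $\gamma_N$-almost every $u_0$, the system \eqref{eq:flow} has a unique global solution. The flow preserves $\Pi$.
\end{theorem}

\begin{theorem}[Consistency for fixed $N$]\label{thm:erg}
Suppose that $\Lambda$ has full support. For every $N\ge1$, every density $\rho_0$ and every $\pi$-integrable Borel function $f$, we have $\bar\mu_T(f)\to\pi(f)$ almost surely. In particular, almost surely $\bar\mu_T\to\pi$ in every Wasserstein distance $W_q$, $1\le q<\infty$.
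\end{theorem}

This fails for SVGD. With a radial kernel and $\pi=\mathcal N(0,I_d)$, each SVGD velocity is a linear combination of the particle positions. The particles therefore remain in their initial span, which is a proper subspace when $N<d$.

The next theorem is nonasymptotic and explicit in all parameters.

\begin{theorem}[Rates in any dimension]\label{thm:dim}
Suppose that $H_0<\infty$. For all $N\ge1$, $T>0$ and $g\in\cH$,
\begin{equation}\label{eq:test}
\big(\E|\bar\mu_T(\cA g)|^2\big)^{1/2}\le\Big(\sqrt{2H_0}+\frac2{\sqrt N}\Big)\frac{\|g\|}{T}.
\end{equation}
Moreover, with $L=\log(e+b\varrho(1+H_0))$ and a universal constant $C$,
\begin{equation}\label{eq:dim}
\E\KSD^2(\bar\mu_T)\le\frac{2H_0}{T^2}+\frac{C\sqrt{dL}\,\big(b\sqrt d+\sqrt{\beta(d+H_0)}\big)}{T\sqrt N}.
\end{equation}
\end{theorem}

If $b,\beta=O(1)$ and $H_0=O(d)$, the last term is $O(d\sqrt L/(T\sqrt N))$. For comparison, $n$ independent samples from $\pi$ have a mean squared KSD of $O(d/n)$. Thus one trajectory started far from equilibrium matches, per unit of time, the bound for exact sampling up to the factor $\sqrt L$. In fixed dimension it does much better.

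\begin{theorem}[Rate $1/T$ up to logarithms]\label{thm:fast}
Fix $N\ge1$ and any density $\rho_0$.
\begin{enumerate}[label=(\roman*)]
\item Under \textup{(A)}, almost surely $\KSD(\bar\mu_T)=O\big((\log T)^d/T\big)$ as $T\to\infty$.
\item Under \textup{(M)}, for every tame $f$ there is a constant $C$ such that almost surely
\[
|\bar\mu_T(f)-\pi(f)|=O\big((\log T)^C/T\big).
\]
\end{enumerate}
\end{theorem}

Part (ii) covers all moments of $\pi$ and allows multimodal targets. Its implicit constant involves a solution of the Stein equation, which can be large when the modes are separated by high barriers. The power of $T$ does not depend on the barriers.

\section{Beyond Continuous Time}\label{sec:disc}

Write \eqref{eq:flow} as $\dot z=\Gamma(z)$ with $z=(x_1,\dots,x_N,u)$, and let $\mu[z]$ be the empirical measure of the positions in $z$. Fix an explicit Runge--Kutta method with $J$ stages, order $p\ge1$ and weights $w_j\ge0$:
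\[
Y_j(z)=z+h\sum_{l<j}a_{jl}\Gamma(Y_l(z)),\qquad \Psi_h(z)=z+h\sum_{j=1}^Jw_j\Gamma(Y_j(z)).
\]
The algorithm draws $z_0\sim\rho_0^{\otimes N}\otimes\gamma_N$, iterates $z_{k+1}=\Psi_h(z_k)$, and returns
\[
\nu_n=\frac1n\sum_{k=0}^{n-1}\sum_{j=1}^Jw_j\,\mu[Y_j(z_k)].
\]
It evaluates $\nabla V$ at $JNn$ points. It also needs $u_0$ only at those points, so $u_0$ can be sampled exactly by sequential conditioning. The identity \eqref{eq:tele} survives with no error:
\begin{equation}\label{eq:dtele}
u_n-u_0=nh\,\varphi_{\nu_n}.
\end{equation}

\begin{theorem}[Discrete-time convergence]\label{thm:rk}
Suppose that $\rho_0\le M\pi$ and $V\in C^{p+3}$. Let $n\ge1$ and $\delta\in(0,1)$, and let $Q\ge2$ be a finite upper bound for
\[
d,\quad N,\quad \varrho,\quad \log M,\quad \log\frac n\delta,\quad |\nabla V(0)|,\quad \max_{2\le l\le p+3}\sup_x\|\nabla^lV(x)\|_{\rm op},\quad \int|\omega|^{2p+6}\dif\Lambda .
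\]
There is a constant $c$, depending only on the method, with the following property. If $0<h\le Q^{-c}n^{-1/(p+1)}$, then each of these bounds holds with probability at least $1-\delta$:
\begin{enumerate}[label=(\roman*)]
\item $\KSD^2(\nu_n)\le Q^c/(nh)$;
\item under \textup{(A)}, $\KSD(\nu_n)\le CQ^C/(nh)$;
\item under \textup{(M)}, for a given tame $f$, $|\nu_n(f)-\pi(f)|\le CQ^C/(nh)$.
\end{enumerate}
The constant $C$ depends only on the method and on $d,V,K,f$.
\end{theorem}

The condition $\rho_0\le M\pi$ holds for some $M$ whenever $\rho_0$ is Gaussian with covariance $I_d/(2\beta)$. With the largest permitted step, (ii) and (iii) give the error $n^{-p/(p+1)}$ up to a power of $\log n$. By (i), a KSD of $\varepsilon$ costs $\varepsilon^{-2-2/p}$ gradient evaluations, up to a factor polynomial in $d$ and the other parameters bounded by $Q$.

\paragraph{Equally Weighted Samples.}
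For the midpoint rule, one iteration is
\[
y_i=x_i+\tfrac h2u(x_i),\qquad x_i^+=x_i+h\Big(u+\frac h{2N}\sum_l\xi_{x_l}\Big)(y_i),\qquad u^+=u+\frac hN\sum_l\xi_{y_l}.
\]
The output gives equal weight to all the points $y_i$, and the rate is $n^{-2/3}$ up to logarithms.

Equal weights are possible at every order. Choose an equal-weight quadrature rule on $[0,1]$, with nodes $t_1,\dots,t_q$, that is exact in degree $p-1$ \citep{SZ84}. Choose any explicit method $\widetilde\Psi$ of order $p$ \citep[Section II.9]{HNW93}. Then
\[
\Psi_h(z)=z+\frac hq\sum_{j=1}^q\Gamma\big(\widetilde\Psi_{t_jh}(z)\big)
\]
is an explicit method with local error $O(h^{p+1})$, and its nonzero weights are equal. So for every $\eta>0$ and every sufficiently smooth $V$, we obtain $O(n)$ equally weighted points with error $O(n^{-1+\eta})$ from $O(n)$ gradient evaluations. For the IMQ kernel this exponent cannot be improved by any algorithm.

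\begin{theorem}[Lower bound]\label{thm:lower}
Let $\pi=\mathcal N(0,I_d)$, and suppose that $\Lambda$ has a density at least $c_1e^{-c_2|\omega|}$ with $c_1,c_2>0$, as is the case for IMQ and Mat\'ern kernels. For every $\eta>0$ there is $c>0$ such that, for all $n\ge1$ and all $y_1,\dots,y_n\in\R^d$,
\[
\KSD\Big(\frac1n\sum_{i=1}^n\delta_{y_i}\Big)\ge c\,n^{-1-\eta}.
\]
\end{theorem}

\section{Discussion}

\paragraph{Other Related Works.}
The closest dynamics are the self-repelling diffusions of \citet{BCG15} and \citet{BG17}; see also \citet{Lor25}. They have a uniform target on a compact manifold, and their convergence theorems use Brownian forcing. \citet{BG17} also solve a noiseless finite-rank example, which is not ergodic. Theorem~\ref{thm:erg} does not claim that $\Pi$ is ergodic. Its proof shows that almost every ergodic component has mean empirical measure $\pi$, which is all that sampling requires.

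Repulsion from past samples has been added to stochastic samplers by \citet{YRL20} and \citet{Hu26}. Stochastic SVGD \citep{GI18,NR23} preserves $\pi^{\otimes N}$ by injecting noise at all times. For herding, the known sufficient condition for a $1/n$ rate fails in infinite dimension \citep{BLO12}. Keeping a running sum Gaussian in order to keep it small is also the principle of the discrepancy walk of \citet{LSS22}. Kernel thinning \citep{DM24} reaches an error close to $1/n$ with $n$ points, but selects them from about $n^2$ input points. Methods with optimized weights, such as control functionals \citep{OGC17}, are not subject to Theorem~\ref{thm:lower}.

\paragraph{Scope of the Results.}
Our guarantees concern time averages. This is essential for fixed $N$, since in stationarity the particles at any one time are independent samples from $\pi$. The bound of \citet{BBG25}, in contrast, also controls SVGD at a typical single time. The flow \eqref{eq:flow} differs from the accelerated flow of \citet{WL22} considered by \citet{LGBP23}: that flow has friction and transports the momentum with the particles, and we prove nothing about it. Finally, we measure cost in gradient evaluations. A direct implementation also uses a quadratic number of kernel evaluations and the linear algebra needed to sample $u_0$.

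\section{Conclusion}

Frictionless momentum with a Gaussian initial value makes SVGD consistent for any number of particles. It improves the rate from $T^{-1/2}$ to $1/T$ up to logarithms, and its discretizations approach the optimal exponent for equally weighted samples. Two questions remain open. One is whether the results persist for $u_0=0$. The other is whether, for log-concave targets, the error of general Lipschitz observables can be bounded with constants polynomial in the dimension.

\appendix

\section{Proofs for Section \ref{sec:mf}}

We use the entropy inequality $\nu(f)\le\KL(\nu\,\|\,\pi)+\log\pi(e^f)$ throughout the appendices. It shows in particular that a measure of finite relative entropy has a first moment.

\begin{proof}[Proof of Theorem \ref{thm:mf}]
Let $X_t$ be the flow of a velocity $v\in C([0,T];\cH)$, and let $\rho_t=(X_t)_\#\rho_0$. By the change of variables formula, $\frac{\mathrm d}{\mathrm dt}\log\frac{\rho_t}{\pi}(X_t)=-\cA v_t(X_t)$. Integration gives
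\begin{equation}\label{eq:ent}
\KL(\rho_t\,\|\,\pi)=H_0-\int_0^t\langle\varphi_{\rho_s},v_s\rangle\dif s .
\end{equation}

(i) For $v=u$ the integrand is $\frac{\mathrm d}{\mathrm ds}\frac12\|u_s\|^2$. This proves the conservation law, and $T\KSD(\bar\rho_T)=\|u_T\|\le\sqrt{2H_0}$.

(ii) The operator $\mathcal C=\int\xi_x\otimes\xi_x\dif\pi$ on $\cH$ is nonnegative and of trace class, and $\langle g,\mathcal Cg\rangle=\pi((\cA g)^2)$. For $g=(\psi,0,\dots,0)$ we have $\cA g=\partial_1\psi-x_1\psi$. Since $\psi$ is bounded, this vanishes identically only if $\psi=0$. So $\mathcal C$ has infinite rank and has arbitrarily small positive eigenvalues.

Fix such an eigenvalue $\lambda$, with unit eigenvector $g$. Put $T=1/\lambda$ and $f=\cA g/\sqrt\lambda$. Then $f$ is smooth with at most linear growth, and
\[
\pi(f)=0,\qquad \pi(f^2)=1,\qquad \int f(x)\xi_x\dif\pi=\sqrt\lambda\,g.
\]
Take $\rho_0\propto e^{\varepsilon f}\pi$ and let $\varepsilon\to0$ with $\lambda$ fixed. Mean-field SVGD is well posed for this initial law \citep{LLN19}. With $v_t=\varphi_{\rho_t}$, we have
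\[
H_0=\varepsilon^2/2+O(\varepsilon^3),\qquad v_0=\varepsilon\sqrt\lambda\,g+O(\varepsilon^2),\qquad \dot v_t=\int (v_t(x)\cdot\nabla_x)\xi_x\dif\rho_t(x).
\]
If $\rho_t$ is replaced by $\pi$, the last integral equals $-\mathcal Cv_t$. Indeed, $\pi(v\cdot\nabla\cA g')=-\pi(\cA v\,\cA g')$ for all $v,g'\in\cH$.

By \eqref{eq:ent}, $\KL(\rho_t\,\|\,\pi)\le H_0$, so the second moments of $\rho_t$ are bounded. Cauchy--Schwarz and $\int(\sqrt{\rho_t}-\sqrt\pi)^2\le H_0$ then give $\int(1+|x|)|\rho_t-\pi|=O(\varepsilon)$. Hence
\[
\dot v_t=-\mathcal Cv_t+O(\varepsilon\|v_t\|).
\]
Gr\"onwall's inequality yields $v_t=\varepsilon\sqrt\lambda e^{-\lambda t}g+O(\varepsilon^2)$ on $[0,T]$. Averaging over time,
\[
\frac{T\KSD^2(\bar\rho_T)}{H_0}\longrightarrow 2(1-e^{-1})^2>\frac34 .\qedhere
\]
\end{proof}

\section{Proofs for Section \ref{sec:fp}}

We need two standard facts about Gaussian measures.
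\begin{itemize}
\item[(G1)] Let $X$ be a continuous centered Gaussian process indexed by a subset of a ball of radius $r$ in $\R^q$. Suppose that $\E X_z^2\le1$ and $\|X_z-X_{z'}\|_{L^2}\le2|z-z'|$. Then, for a universal $C$ and all $t\ge0$,
\[
\PP\big(\sup|X|>C\sqrt{q\log(e+r)}+t\big)\le2e^{-t^2/2}.
\]
This follows from Dudley's bound and the Borell--TIS inequality \citep[Chapters 1--2]{AT07}.
\item[(G2)] Let $\gamma$ be a centered Gaussian measure on a separable Fr\'echet space, with Cameron--Martin norm $|\cdot|_\gamma$. Every probability measure $P$ admits a coupling $(U,U')$ with $\gamma$ such that $\E|U-U'|_\gamma^2\le2\KL(P\,\|\,\gamma)$. This is Talagrand's inequality in the form of \citet{FU04}.
\end{itemize}

\begin{lemma}\label{lem:sup}
Let $W(x)=\sqrt{d\log(e+b|x|)}$ and
\[
\|\zeta\|_*=\sup_{x\in\R^d}\frac1{W(x)}\Big(|\zeta(x)|+\frac{|\nabla\cdot\zeta(x)|}{b\sqrt d}\Big).
\]
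Then $\E\|\zeta\|_*^4$ is bounded by a universal constant.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz,
\[
\int(\omega\cdot y)^2\dif\Lambda\le b^2|y|^2,\qquad \int|\omega|^2\dif\Lambda\le db^2,\qquad \int|\omega|^2(\omega\cdot y)^2\dif\Lambda\le db^4|y|^2 .
\]
So (G1) applies to $\theta\cdot\zeta(x)$, indexed by $(bx,\theta)$ with $|\theta|=1$. It also applies to $\nabla\cdot\zeta(x)/(b\sqrt d)$, indexed by $bx$. Use it on each shell $2^j\le\log(e+b|x|)<2^{j+1}$, $j\ge0$, with $2^{j/2}t$ in place of $t$. This gives $\PP(\|\zeta\|_*>C+2t)\le4\sum_{j\ge0}e^{-2^jt^2/2}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
By Lemma~\ref{lem:sup}, $u_0$ is almost surely a $C^1$ field of at most linear growth. For such a field, put $S_t=u_t-u_0$. Then \eqref{eq:flow} is the equation
\[
\dot x_i=u_0(x_i)+S(x_i),\qquad \dot S=\frac1N\sum_i\xi_{x_i}
\]
on $\R^{Nd}\times\cH$. Its right side is Lipschitz on bounded sets and grows at most linearly, so it has a unique global solution. The solutions define a measurable flow on the Borel set of states whose field has at most linear growth.

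Let $P_D$ be the orthogonal projection onto $\cH_D=\operatorname{span}(e_1,\dots,e_D)$. The \emph{truncated system} replaces $\xi_x$ by $P_D\xi_x$ and $u_0$ by $N^{-1/2}\sum_{j\le D}Z_je_j$. In the coordinates $u=\sum_{j\le D}a_je_j$, it reads
\[
\dot x_i=u(x_i),\qquad \dot a_j=\frac1N\sum_i\cA e_j(x_i).
\]
Call this complete $C^1$ vector field $\Gamma_D$, and let $\Pi_D$ be the probability density proportional to $\exp(-\sum_iV(x_i)-N|a|^2/2)$. Since $\dot a_j$ does not depend on $a$,
\[
\frac{\nabla\cdot(\Pi_D\Gamma_D)}{\Pi_D}=\sum_i\cA u(x_i)-N\sum_{j\le D}a_j\,\frac1N\sum_i\cA e_j(x_i)=0 .
\]
By Liouville's theorem, the truncated flow preserves $\Pi_D$.

As $D\to\infty$, the truncated initial fields converge almost surely in $C^1_{\rm loc}$. Also $P_D\xi_x\to\xi_x$ uniformly on compact sets. The right sides of the equations for $(x,S)$ therefore converge uniformly on bounded sets, with Lipschitz constants bounded uniformly in $D$. By Gr\"onwall's inequality, the solutions at any time $t$ converge almost surely in $\R^{Nd}\times C^1_{\rm loc}$. If the initial positions have law $\pi^{\otimes N}$, the truncated solution has law $\Pi_D$, and $\Pi_D$ converges weakly to $\Pi$. Hence the limit has law $\Pi$.
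\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
\textbf{Step I: a coupling of the endpoints.} By invariance and the data processing inequality, the law of the state at any time has entropy at most $NH_0$ relative to $\Pi$. Since $\Pi$ is a product, superadditivity and convexity of the entropy give
\[
\KL(\operatorname{Law}(u_T)\,\|\,\gamma_N)\le NH_0,\qquad \KL(\bar p\,\|\,\pi)\le H_0,\quad\text{where }\bar p=\E\bar\mu_T .
\]
By (G2), on an extension of the probability space we can write $u_T=\zeta'/\sqrt N+r$. Here $\zeta'$ has the law of $\zeta$, the remainder $r$ lies in $\cH$, and $\E\|r\|^2\le2H_0$. With $u_0=\zeta/\sqrt N$, identity \eqref{eq:tele} becomes
\begin{equation}\label{eq:dec}
T\varphi_{\bar\mu_T}=r+\frac{\zeta'-\zeta}{\sqrt N}.
\end{equation}
No independence among $r$, $\zeta$, $\zeta'$ and $\bar\mu_T$ will be used.

\textbf{Step II: one test field.} Let $\cH^\circ$ be the dense subspace of finite sums $g=\sum_lK(y_l,\cdot)\theta_l$ with $\theta_l\in\R^d$. For such $g$, the functional $\ell_g(v)=\sum_l\theta_l\cdot v(y_l)$ extends $\langle g,\cdot\rangle$ to all continuous fields, and $\ell_g(\zeta)\sim\mathcal N(0,\|g\|^2)$. Applying $\ell_g$ to \eqref{eq:dec} and taking $L^2$ norms proves \eqref{eq:test} on $\cH^\circ$. Fatou's lemma extends it to $\cH$.

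\textbf{Step III: the KSD.} Write $\mathsf K=\KSD(\bar\mu_T)$. Apply $\cA$ to \eqref{eq:dec} and integrate against the compactly supported measure $\bar\mu_T$. This gives
\[
T\mathsf K^2=\bar\mu_T(\cA r)+N^{-1/2}\bar\mu_T(\cA\zeta'-\cA\zeta).
\]
The first term is at most $\mathsf K\|r\|\le T\mathsf K^2/2+\|r\|^2/(2T)$. For the second, let $G=b\sqrt d+|\nabla V|$, so that $|\cA\zeta|\le\|\zeta\|_*WG$. Thus
\[
\mathsf K^2\le\frac{\|r\|^2}{T^2}+\frac{2(\|\zeta\|_*+\|\zeta'\|_*)}{T\sqrt N}\,\bar\mu_T(WG).
\]
H\"older's inequality with exponents $4,4,2$ and Lemma~\ref{lem:sup} yield
\begin{equation}\label{eq:holder}
\E\mathsf K^2\le\frac{2H_0}{T^2}+\frac{C}{T\sqrt N}\,\bar p(W^4)^{1/4}\,\bar p(G^2)^{1/2}.
\end{equation}

\textbf{Step IV: the two moments.} The entropy inequality gives $\bar p(|x|)\le\varrho(1+H_0)$. The function $t\mapsto\log^2(e+t)$ is increasing and concave on $[0,\infty)$, so $\bar p(W^4)\le d^2L^2$.

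Next, $V(x-\theta)\le V(x)-\theta\cdot\nabla V(x)+\beta|\theta|^2/2$ implies $\pi(e^{\theta\cdot\nabla V})\le e^{\beta|\theta|^2/2}$. Averaging over $\theta\sim\mathcal N(0,I_d/(2\beta))$ gives $\pi(e^{|\nabla V|^2/(4\beta)})\le2^{d/2}$. Hence $\bar p(|\nabla V|^2)\le4\beta(H_0+d)$. Substituting both bounds in \eqref{eq:holder} proves \eqref{eq:dim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
The initial law is absolutely continuous with respect to $\Pi$, so we may assume that it equals $\Pi$. Let the random probability measure $\nu$ be the conditional expectation of $\mu_0$ given the invariant $\sigma$-field of the flow. Then $\E\nu=\pi$, so $\nu$ almost surely has a first moment. By Birkhoff's theorem, $\bar\mu_T(f)\to\nu(f)$ almost surely for each $\pi$-integrable $f$. It remains to show that $\nu=\pi$.

By \eqref{eq:test}, almost surely $\nu(\cA g)=0$ for all $g$ in a countable dense subset of $\cH$. Hence
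\[
0=\KSD^2(\nu)=\int\Big|\int(i\omega-\nabla V(x))e^{i\omega\cdot x}\dif\nu(x)\Big|^2\dif\Lambda(\omega).
\]
The inner integral is continuous in $\omega$ and $\Lambda$ has full support, so the inner integral vanishes for all $\omega$. By uniqueness of Fourier transforms, $\nabla\nu+\nu\nabla V=0$ in the sense of distributions. Thus $\nabla(e^V\nu)=0$ and $\nu=\pi$. For the Wasserstein statement, apply the result to a countable convergence-determining family and to the functions $|x|^q$, $q\in\mathbb N$.
\end{proof}

The next three lemmas serve both continuous and discrete time. Their constants may depend on $d,V,K$ and $f$.

\begin{lemma}\label{lem:sub}
Assume \textup{(A)}. For each $R\ge2$ there is an orthogonal projection $P$ on $\cH$, of rank at most $CR^{2d}$, such that $\|(I-P)\xi_x\|\le e^{-R}$ for all $x\in B_R$.
\end{lemma}

\begin{proof}
Any derivative of order $q$ of $x\mapsto K(x,\cdot)$ along unit directions has squared norm at most
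\[
\int|\omega|^{2q}\dif\Lambda\le C(2q)!\,a^{-2q}\le C(q!)^2(2/a)^{2q}.
\]
Cover $B_R$ by at most $CR^d$ balls of radius $a/4$. Let $P$ project onto the span of the fields $\partial_y^\alpha K(y,\cdot)\theta$, where $y$ is one of the centers, $|\alpha|\le q$ and $\theta\in\R^d$. On each ball, the Taylor polynomials of degree $q-1$ approximate $K(x,\cdot)$ and $\nabla_xK(x,\cdot)$ within $C(q+1)2^{-q}$. Since $|\nabla V|\le CR$ on $B_R$, we get $\|(I-P)\xi_x\|\le CR(q+1)2^{-q}$. Take $q=\lceil C'R\rceil$ with $C'$ large. The rank is at most $CR^d(q+1)^d$.
\end{proof}

\begin{lemma}\label{lem:stein}
Assume \textup{(M)} and let $f$ be tame. For each $R\ge2$ there is $g_R\in\cH$ such that $\|g_R\|\le CR^C$ and $\cA g_R=f-\pi(f)$ on $B_R$.
\end{lemma}

\begin{proof}
We may assume that $\pi(f)=0$. Choose $R_0\ge1$ such that $x\cdot\nabla V(x)\ge c|x|$ for $|x|\ge R_0$. Then $V(tx)-V(x)\ge c(t-1)|x|$ for $t\ge1$ and $|x|\ge R_0$. In particular, $e^{-V}$ decays exponentially. For $|x|>R_0$, put
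\[
g_1(x)=-x\int_1^\infty f(tx)\,t^{d-1}e^{V(x)-V(tx)}\dif t .
\]
Every $x$-derivative of the integrand is bounded by a polynomial in $(t,|x|)$ times $e^{-c(t-1)}$. So all derivatives of $g_1$ grow at most polynomially. With $F=fe^{-V}$,
\[
\nabla\cdot(e^{-V}g_1)(x)=-\int_1^\infty\partial_t\big(t^dF(tx)\big)\dif t=F(x).
\]

Let $\chi$ be smooth, equal to $0$ on $B_{2R_0}$ and equal to $1$ outside $B_{3R_0}$. The function $F-\nabla\cdot(e^{-V}\chi g_1)$ is smooth, has compact support and has integral zero. By the Poincar\'e lemma with compact supports, it equals $\nabla\cdot g_2$ for a smooth compactly supported field $g_2$. Then $g=\chi g_1+e^Vg_2$ is tame and $\cA g=f$.

Set $g_R(x)=\psi(x/R)g(x)$, where $\psi\in C_c^\infty$ equals $1$ on $B_2$. The lower bound on the spectral density gives $\|g_R\|\le C\|g_R\|_{H^s(\R^d)}\le CR^C$.
\end{proof}

\begin{lemma}[Endpoint estimate]\label{lem:end}
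Let $\nu$ be a random probability measure and let $U,U'$ be random $C^1$ fields. Let $T>0$, $\kappa\ge1$, $\delta\in(0,1)$ and $R\ge\max\{2,\log T,\log(\kappa/\delta)\}$. Suppose that, on an event $\Omega$, the measure $\nu$ is supported in $B_R$ and $U'-U=T\varphi_\nu$. Suppose also that
\[
\PP(\Omega,\ U\in\cdot\,)\le\kappa\gamma_N,\qquad \PP(\Omega,\ U'\in\cdot\,)\le\kappa\gamma_N .
\]
Under \textup{(A)}, we have $\PP(\Omega,\ \KSD(\nu)>CR^d/T)\le\delta$. Under \textup{(M)}, for tame $f$, we have $\PP(\Omega,\ |\nu(f)-\pi(f)|>CR^C/T)\le\delta$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the span of an orthonormal family $g_1,\dots,g_D$. Suppose first that these fields lie in $\cH^\circ$, and put $\ell=(\ell_{g_1},\dots,\ell_{g_D})$. Under $\gamma_N$, the vector $\ell$ has law $\mathcal N(0,I_D/N)$. On $\Omega$,
\[
\exp\big(T^2\|P\varphi_\nu\|^2/16\big)=\exp\big(|\ell(U')-\ell(U)|^2/16\big)\le\tfrac12e^{|\ell(U')|^2/4}+\tfrac12e^{|\ell(U)|^2/4}.
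\]
Therefore $\E[\mathbf 1_\Omega\exp(T^2\|P\varphi_\nu\|^2/16)]\le\kappa2^{D/2}$. Density, Gram--Schmidt orthonormalization and Fatou's lemma extend this bound to every deterministic orthogonal projection of rank $D$. By Markov's inequality,
\[
\PP\big(\Omega,\ T\|P\varphi_\nu\|>4\sqrt{D+R}\big)\le\delta .
\]
Under (A), take $P$ from Lemma~\ref{lem:sub} and note that $\|(I-P)\varphi_\nu\|\le e^{-R}\le1/T$ on $\Omega$. Under (M), project onto the span of the field $g_R$ of Lemma~\ref{lem:stein}, and use $\nu(f)-\pi(f)=\langle g_R,\varphi_\nu\rangle$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
By absolute continuity we may again start from $\Pi$. At each time, $x_i(t)$ and $u_t$ are then independent, and $\E|u_t(x)|\le\sqrt d$ for every $x$. Differentiating along the path gives, for every integer $j\ge0$,
\[
\E\sup_{j\le t\le j+1}e^{|x_i(t)|/\varrho}\le e+\frac1\varrho\int_j^{j+1}\E\big[e^{|x_i(t)|/\varrho}|u_t(x_i(t))|\big]\dif t\le e\Big(1+\frac{\sqrt d}\varrho\Big).
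\]
For $j\ge3$, put $R_j=(2+3\varrho)\log j$. Let $\Omega_j$ be the event that all particles stay in $B_{R_j}$ up to time $j+1$. Markov's inequality and a union bound give $\PP(\Omega_j^c)\le Cj^{-2}$.

Apply Lemma~\ref{lem:end} on $\Omega_j$, with
\[
\nu=\bar\mu_j,\quad U=u_0,\quad U'=u_j,\quad T=j,\quad R=R_j,\quad \kappa=1,\quad \delta=j^{-2}.
\]
The Borel--Cantelli lemma proves both claims along integer times. For $T\in[j,j+1]$, on $\Omega_j$, the measure $T\bar\mu_T-j\bar\mu_j$ is nonnegative, has mass at most $1$ and is supported in $B_{R_j}$. On that ball $\|\xi_x\|\le CR_j$ and $|f-\pi(f)|\le CR_j^C$. The claims follow for all $T$.
\end{proof}

\section{Proofs for Section \ref{sec:disc}}

A numerical trajectory may separate exponentially fast from the exact one. We therefore estimate how much one step distorts the invariant measure, since these distortions accumulate only linearly on the logarithmic scale. Until the end of the proof of Theorem~\ref{thm:rk}, the constants $c,c_0,c_1$ depend only on the Runge--Kutta method, and $c$ may increase from line to line.

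Let $R=Q^{c_0}$ and define the open convex set
\[
\mathcal G=\Big\{z:\ \max_i|x_i|<R,\ \ \|u\|_{C^{p+2}(B_{R+1})}<R\Big\}\subset\R^{Nd}\times C^{p+2}_{\rm loc}.
\]
The norm is the largest supremum of a partial derivative, of order at most $p+2$, of a component of $u$. There are at most $Q^c$ such derivatives. Under $\gamma_N$, each has variance at most $Q$ and mean squared increments at most $Q|x-y|^2$. Also $\pi(|x|\ge R)\le e^{1-R/\varrho}$. By (G1), we can therefore fix $c_0\ge4$ so large that
\begin{equation}\label{eq:good}
\Pi(\mathcal G^c)\le e^{-Q^4}.
\end{equation}

Let $\Psi_h^D$ be the Runge--Kutta map of the truncated field $\Gamma_D$ on the Euclidean space $\R^{Nd}\times\cH_D$. Let $\mathcal G_D$ be the intersection of $\mathcal G$ with this space.

\begin{lemma}[One step]\label{lem:step}
There is $c_1$ such that the following holds for every $D$ and every $0<h\le Q^{-c_1}$. All stages computed from $z\in\mathcal G_D$ lie within distance $1$ of $z$, and for every Borel set $E$,
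\[
\Pi_D\big(z\in\mathcal G_D,\ \Psi^D_h(z)\in E\big)\le\exp(Q^{c_1}h^{p+1})\,\Pi_D(E).
\]
\end{lemma}

\begin{proof}
\textbf{Step I: bounds independent of $D$.} The position components of $\Gamma_D$ are $u(x_i)$, and they are linear in $u$. The field component is $\frac1N\sum_iP_D\xi_{x_i}$, and it does not depend on $u$. For $|\alpha|\le p+3$, the evaluation maps $v\mapsto\partial^\alpha v(x)$ on $\cH$ have norm at most $\sqrt Q$. Hence $\Gamma_D$ is $C^{p+2}$, and on the unit neighborhood of $\mathcal G_D$ its derivatives of orders $0,\dots,p+2$ have operator norm at most $Q^c$.

For $0\le r\le p+1$ and fixed vectors $v_1,\dots,v_r$, consider the linear map
\begin{equation}\label{eq:rank}
v\longmapsto\nabla^{r+1}\Gamma_D(z)[v_1,\dots,v_r,v].
\end{equation}
Its position component takes values in $\R^{Nd}$, and its field component depends only on the position component of $v$. So its rank is at most $2Nd$. On the same neighborhood, its trace norm $\|\cdot\|_1$ is therefore at most $Q^c\prod_l|v_l|$.

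\textbf{Step II: the stages.} Let $z\in\mathcal G_D$ and $0\le h\le Q^{-c}$. By induction on $j$, the stage $Y_j$ lies within distance $1$ of $z$, and $|\partial_h^rY_j|\le Q^c$ for $1\le r\le p+1$. Its Jacobian in $z$ satisfies
\[
\nabla Y_j=I+h\sum_{l<j}a_{jl}\nabla\Gamma_D(Y_l)\nabla Y_l .
\]
After at most $p+1$ differentiations in $h$, each term coming from the sum contains a factor of the form \eqref{eq:rank}. A second induction thus gives
\[
\|\nabla Y_j-I\|_1\le hQ^c,\qquad \|\partial_h^r\nabla Y_j\|_1\le Q^c\quad(1\le r\le p+1).
\]
The same bounds hold for $\Psi_h^D$. After increasing $c$, we have $\|\nabla\Psi_h^D-I\|_{\rm op}\le1/2$ on the convex set $\mathcal G_D$. So $\Psi_h^D$ is injective there, with positive Jacobian determinant.

\textbf{Step III: the distortion.} Put
\[
\Delta(h,z)=\log\frac{\Pi_D(\Psi_h^Dz)\det\nabla\Psi^D_h(z)}{\Pi_D(z)} .
\]
Write $\Psi_h^Dz=(x^+,u^+)$, and let $y_{ji}$ be the $i$th position in $Y_j$. Since $u\in\cH_D$, we have $\langle u,P_D\xi_y\rangle=\cA u(y)$. Expanding $\|u^+\|^2$ gives
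\[
\Delta=-\sum_i\big(V(x_i^+)-V(x_i)\big)-h\sum_{j,i}w_j\,\cA u(y_{ji})-\frac N2\|u^+-u\|^2+\log\det\nabla\Psi_h^D .
\]
The norm $\|u\|$, which is not controlled on $\mathcal G_D$, has cancelled. By Step II and the definition of $\mathcal G$, the $(p+1)$th derivatives in $h$ of the first three terms are at most $Q^c$ in absolute value. The corresponding derivative of the last term is a sum of traces of products. Each factor is either $(\nabla\Psi^D_h)^{-1}$ or $\partial_h^r\nabla\Psi_h^D$ with $1\le r\le p+1$, and each product has at least one factor of the second kind. Thus $|\partial_h^{p+1}\Delta|\le Q^c$.

The method has order $p$, so $\Psi_h^D$ and the exact flow of $\Gamma_D$ have the same Taylor coefficients at $h=0$ through order $p$. Both maps are jointly $C^{p+2}$ in $(h,z)$, so the same is true of their Jacobians. For the exact flow the expression defining $\Delta$ vanishes identically, by the proof of Theorem~\ref{thm:inv}. Hence $\partial_h^r\Delta(0,z)=0$ for $r\le p$, and Taylor's theorem gives $|\Delta|\le Q^ch^{p+1}$ on $\mathcal G_D$.

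Finally, let $A=\mathcal G_D\cap(\Psi_h^D)^{-1}E$. By injectivity and a change of variables,
\[
\Pi_D(E)\ge\Pi_D(\Psi^D_hA)=\int_Ae^{\Delta}\dif\Pi_D\ge e^{-Q^ch^{p+1}}\Pi_D(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rk}]
Take the constant in the theorem to be at least $c_1$. Then Lemma~\ref{lem:step} applies and $nQ^{c_1}h^{p+1}\le1$. Start the truncated iteration $z_k^D$ from $\Pi_D$. Iterating the lemma gives, for $k\le n$ and every bounded continuous $F\ge0$ on $\R^{Nd}\times C^{p+2}_{\rm loc}$,
\[
\E\big[\mathbf 1\{z_0^D,\dots,z_{k-1}^D\in\mathcal G\}F(z_k^D)\big]\le e\,\Pi_D(F).
\]
Couple the truncations as in the proof of Theorem~\ref{thm:inv}. By induction over the finitely many stages, the positions converge almost surely, and so do the increments of the fields in $\cH$. Thus $z_k^D\to z_k$ almost surely in $\R^{Nd}\times C^{p+2}_{\rm loc}$. Since $\mathcal G$ is open, Fatou's lemma passes the inequality to the untruncated iteration started from $\Pi$. The actual initial law is at most $M^N\Pi$. With $\kappa=eM^N$, we conclude that
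\begin{equation}\label{eq:dom}
\PP(z_0,\dots,z_{k-1}\in\mathcal G,\ z_k\in\cdot\,)\le\kappa\,\Pi\qquad(0\le k\le n).
\end{equation}

Let $\Omega=\{z_0,\dots,z_n\in\mathcal G\}$. Decompose $\Omega^c$ according to the first exit from $\mathcal G$. By \eqref{eq:good} and \eqref{eq:dom},
\[
\PP(\Omega^c)\le(n+1)\kappa e^{-Q^4}\le\delta/2,
\]
because $\log(2(n+1)\kappa/\delta)\le Q^2+Q+3\le Q^4$.

The bound on the displacement of the stages in Lemma~\ref{lem:step} holds without truncation, by the same induction. So on $\Omega$ the measure $\nu_n$ is supported in $B_{R+1}$. By \eqref{eq:dtele} and the definition of $\mathcal G$, on $\Omega$ we have
\[
nh\KSD^2(\nu_n)=\nu_n(\cA u_n-\cA u_0)\le Q^c .
\]
This proves (i). For (ii) and (iii), apply Lemma~\ref{lem:end} with $U=u_0$, $U'=u_n$, $T=nh$, radius $R+1$ and failure probability $\delta/2$. Its hypotheses follow from \eqref{eq:dtele}, \eqref{eq:dom}, $h\le1$ and $R\ge Q^4$.
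\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $\eta<1$. Fix $s\in(0,1)$ with $4\sqrt s+2s\le\eta$. Let $\nu=\frac1n\sum_i\delta_{y_i}$, and put
\[
m(y)=\int e^{-|x-y|^2/(2s)}\dif\nu(x),\qquad q(y)=e^{-|y|^2/(2(1+s))}.
\]
For $|\theta|=1$, consider the field $g(x)=\theta e^{-|x-y|^2/(2s)}$. By the assumption on $\Lambda$, it lies in $\cH$, with a norm independent of $y$ and $\theta$. Direct computation gives $\nu(\cA g)=-\theta\cdot((1+s)\nabla m(y)+y\,m(y))$. Hence $|\nabla(m/q)|\le C\KSD(\nu)/q$.

Integrate this inequality along the segment from $0$ to $y$. Since $q(y)\int_0^{|y|}e^{t^2/(2(1+s))}\dif t$ is bounded, we obtain
\begin{equation}\label{eq:heat}
\sup_y|m(y)-m(0)q(y)|\le\varepsilon:=C'\KSD(\nu),
\end{equation}
where $C'$ depends only on $s$, $d$ and $K$.

If $\varepsilon>1/(2n)$, we are done. Otherwise put $\ell=\log(2n)$ and $R=\max_i|y_i|$. At a point $y_i$ of norm $R$ we have $m(y_i)\ge1/n$, so \eqref{eq:heat} gives
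\[
m(0)e^{-R^2/(2(1+s))}\ge e^{-\ell}.
\]
Since $m(0)\le1$, it follows that $R\le2\sqrt\ell$. Now take $y$ with $|y|=R+r$, where $r=2\sqrt{s\ell}$. All the points $y_i$ are at distance at least $r$ from $y$, so $m(y)\le e^{-2\ell}$. On the other hand,
\[
m(0)q(y)\ge e^{-\ell}e^{-Rr-r^2/2}\ge e^{-(1+\eta)\ell}.
\]
By \eqref{eq:heat}, $\varepsilon\ge(2n)^{-1-\eta}-(2n)^{-2}\ge(1-2^{\eta-1})(2n)^{-1-\eta}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Adler and Taylor(2007)]{AT07} R. J. Adler and J. E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem[Bach et al.(2012)]{BLO12} F. Bach, S. Lacoste-Julien and G. Obozinski. On the equivalence between herding and conditional gradient algorithms. \emph{ICML}, 2012.
\bibitem[Banerjee et al.(2025)]{BBG25} S. Banerjee, K. Balasubramanian and P. Ghosal. Improved finite-particle convergence rates for Stein variational gradient descent. \emph{ICLR}, 2025. arXiv:2409.08469.
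\bibitem[Bena\"im et al.(2015)]{BCG15} M. Bena\"im, I. Ciotir and C.-E. Gauthier. Self-repelling diffusions via an infinite dimensional approach. \emph{Stoch. PDE Anal. Comp.}, 2015. arXiv:1408.6397.
\bibitem[Bena\"im and Gauthier(2017)]{BG17} M. Bena\"im and C.-E. Gauthier. Self-repelling diffusions on a Riemannian manifold. \emph{Probab. Theory Related Fields}, 2017. arXiv:1505.05664.
\bibitem[Bogachev(1998)]{Bog98} V. I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem[Chen et al.(2010)]{CWS10} Y. Chen, M. Welling and A. Smola. Super-samples from kernel herding. \emph{UAI}, 2010.
\bibitem[Chizat et al.(2026)]{CCCF26} L. Chizat, M. Colombo, R. Colombo and X. Fern\'andez-Real. Quantitative local convergence of mean-field Stein variational gradient flow. arXiv:2605.09456.
\bibitem[Dwivedi and Mackey(2024)]{DM24} R. Dwivedi and L. Mackey. Kernel thinning. \emph{J. Mach. Learn. Res.}, 2024.
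\bibitem[Feyel and \"Ust\"unel(2004)]{FU04} D. Feyel and A. S. \"Ust\"unel. Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space. \emph{Probab. Theory Related Fields} 128, 2004.
\bibitem[Gallego and R\'ios Insua(2018)]{GI18} V. Gallego and D. R\'ios Insua. Stochastic gradient MCMC with repulsive forces. arXiv:1812.00071.
\bibitem[Gorham and Mackey(2017)]{GM17} J. Gorham and L. Mackey. Measuring sample quality with kernels. \emph{ICML}, 2017.
\bibitem[Hairer et al.(1993)]{HNW93} E. Hairer, S. P. N{\o}rsett and G. Wanner. \emph{Solving Ordinary Differential Equations I}. Springer, second edition, 1993.
\bibitem[Hoover(1985)]{Hoo85} W. G. Hoover. Canonical dynamics: equilibrium phase-space distributions. \emph{Phys. Rev. A} 31, 1985.
\bibitem[Hu et al.(2026)]{Hu26} J. Hu, L. Chen, G. Kim, J. Choi, B. Han and D. Y. Eun. Score-repellent Monte Carlo: toward efficient non-Markovian sampler with constant memory in general state spaces. arXiv:2604.22948.
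\bibitem[Korba et al.(2020)]{Korba20} A. Korba, A. Salim, M. Arbel, G. Luise and A. Gretton. A non-asymptotic analysis for Stein variational gradient descent. \emph{NeurIPS}, 2020.
\bibitem[Kusnezov et al.(1990)]{KBB90} D. Kusnezov, A. Bulgac and W. Bauer. Canonical ensembles from chaos. \emph{Ann. Physics} 204, 1990.
\bibitem[Liu et al.(2019)]{Liu19} C. Liu, J. Zhuo, P. Cheng, R. Zhang, J. Zhu and L. Carin. Understanding and accelerating particle-based variational inference. \emph{ICML}, 2019.
\bibitem[Liu(2017)]{Liu17} Q. Liu. Stein variational gradient descent as gradient flow. \emph{NeurIPS}, 2017.
\bibitem[Liu and Wang(2016)]{LW16} Q. Liu and D. Wang. Stein variational gradient descent: a general purpose Bayesian inference algorithm. \emph{NeurIPS}, 2016.
\bibitem[Liu et al.(2023)]{LGBP23} T. Liu, P. Ghosal, K. Balasubramanian and N. S. Pillai. Towards understanding the dynamics of Gaussian--Stein variational gradient descent. \emph{NeurIPS}, 2023. arXiv:2305.14076.
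\bibitem[Liu et al.(2022)]{LSS22} Y. P. Liu, A. Sah and M. Sawhney. A Gaussian fixed point random walk. \emph{ITCS}, 2022.
\bibitem[Liu et al.(2026)]{LGLN26} Z. Liu, S. Ghosh, Y. Lu and T. Nowicki. Improved analysis of Stein variational gradient descent. arXiv:2612.41400.
\bibitem[L\"orler(2025)]{Lor25} F. L\"orler. Convergence rates of self-repelling diffusions on Riemannian manifolds. arXiv:2511.23333.
\bibitem[Lu et al.(2019)]{LLN19} J. Lu, Y. Lu and J. Nolen. Scaling limit of the Stein variational gradient descent: the mean field regime. \emph{SIAM J. Math. Anal.} 51, 2019.
\bibitem[N\"usken and Renger(2023)]{NR23} N. N\"usken and D. R. M. Renger. Stein variational gradient descent: many-particle and long-time asymptotics. \emph{Found. Data Sci.}, 2023.
\bibitem[Oates et al.(2017)]{OGC17} C. J. Oates, M. Girolami and N. Chopin. Control functionals for Monte Carlo integration. \emph{J. R. Stat. Soc. B} 79, 2017.
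\bibitem[Seymour and Zaslavsky(1984)]{SZ84} P. D. Seymour and T. Zaslavsky. Averaging sets: a generalization of mean values and spherical designs. \emph{Adv. Math.} 52, 1984.
\bibitem[Shi and Mackey(2023)]{SM23} J. Shi and L. Mackey. A finite-particle convergence rate for Stein variational gradient descent. \emph{NeurIPS}, 2023.
\bibitem[Stein and Li(2025)]{SL25} V. Stein and W. Li. Towards understanding accelerated Stein variational gradient flow: analysis of generalized bilinear kernels for Gaussian target distributions. arXiv:2509.04008.
\bibitem[Tarr\`es et al.(2012)]{TTV12} P. Tarr\`es, B. T\'oth and B. Valk\'o. Diffusivity bounds for 1D Brownian polymers. \emph{Ann. Probab.} 40, 2012.
\bibitem[Wang and Li(2022)]{WL22} Y. Wang and W. Li. Accelerated information gradient flow. \emph{J. Sci. Comput.} 90, 2022.
\bibitem[Welling(2009)]{Wel09} M. Welling. Herding dynamical weights to learn. \emph{ICML}, 2009.
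\bibitem[Ye et al.(2020)]{YRL20} M. Ye, T. Ren and Q. Liu. Stein self-repulsive dynamics: benefits from past samples. \emph{NeurIPS}, 2020.
\end{thebibliography}

\end{document}
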